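# Galois theory for the C\*-algebras of coverings of k-graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pask, Quigg and Raeburn classified the connected coverings Ω → Λ of a k-graph by subgroups of the fundamental group. For finitely aligned Λ they identified C\*(Ω) with a crossed product of C\*(Λ) by a homogeneous space. We prove converses. For strongly connected coverings of an aperiodic base, every homomorphism over C\*(Λ) comes from a morphism of coverings, so the inclusion determines the covering. We determine when the strictly closed intermediate algebras and the automorphisms obey the fundamental theorem of Galois theory, for deck groups of arbitrary order at least three. We also remove finite alignment from the crossed-product theorem and show that normality and nuclearity then fail.

## 1. Known results and new results

### Previous work

Pask, Quigg and Raeburn [PQR, Theorems 2.2, 2.5 and 2.8] showed that connected coverings of a k-graph Λ correspond to conjugacy classes of subgroups H of G = π(Λ,x), with deck group N(H)/H. For finitely aligned Λ they proved
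$$C^*(\Omega)\cong C^*(\Lambda)\times_{\delta|}G/H$$
for a maximal and normal coaction δ [PQR, Theorem 7.1 and Corollary 7.2].

Bédos, Kaliszewski and Quigg [BKQ] extended the case H = {1} to finitely aligned left cancellative categories. They observed that normality can fail when the category is a group. The case H = {1} also has versions for groupoids [KQR] and Fell bundles [Ho]. Kumjian, Pask and Sims [KPS] constructed the inclusion C\*(Λ) ⊂ C\*(Ω) of a finite covering. For row-finite source-free k-graphs, the algebra of the universal covering is AF [BKPS]. All these results pass from coverings to algebras.

Galois correspondences for simple C\*-algebras are known for:

- fixed-point algebras of outer actions of finite groups (Izumi [I]) and of suitable actions of compact groups (Mukohara [M]);
- the inclusion of the coefficient algebra in a reduced crossed product by an outer action (Cameron–Smith [CS]);
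- the inclusion of the unit fibre in the reduced algebra of an outer saturated Fell bundle (Kwaśniewski–Meyer [KM]).

An infinite covering gives an inclusion of a different kind. Its group is not compact, and C\*(Λ) lies only in the multiplier algebra of C\*(Ω).

### Conventions

A *category* is a countable left cancellative small category. Every countable k-graph is one. A *covering* p: Ω → Λ is a surjective functor that maps Ωw bijectively onto Λp(w), and wΩ bijectively onto p(w)Λ, for every vertex w. A connected covering is *regular* if its deck group is transitive on each fibre.

A category Λ is *strongly connected* if vΛw ≠ ∅ for all vertices v, w. It is *aperiodic* if for all α ≠ β with the same source there is ν with ανΛ ∩ βνΛ = ∅.

We write C\*(Λ) and C\*ᵣ(Λ) for the full and reduced algebras of Spielberg's boundary groupoid [S], recalled in §2. The symbol O(Λ) means either one, chosen consistently. For finitely aligned k-graphs both are the usual algebra. A covering induces a nondegenerate homomorphism
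$$\iota_p:O(\Lambda)\to M(O(\Omega)),\qquad s_\lambda\mapsto\sum_{p(\omega)=\lambda}s_\omega .$$
Given a second covering q: Σ → Λ, a *Λ-homomorphism* is a nondegenerate \*-homomorphism Φ: O(Σ) → M(O(Ω)) with $\Phi\iota_q=\iota_p$. Nondegenerate maps are always extended to multipliers.

### New results

The first theorem turns the classification of coverings into a classification of C\*-inclusions. The homomorphisms in it are not assumed to respect vertex projections, diagonals or gauge actions.

**Theorem 1 (rigidity).** Let Λ be aperiodic. Let p: Ω → Λ and q: Σ → Λ be connected coverings, corresponding to H, K ≤ G = π(Λ,x), with Ω strongly connected. Then $\phi\mapsto\iota_\phi$ is a bijection from the morphisms of coverings Ω → Σ onto the Λ-homomorphisms O(Σ) → M(O(Ω)). Consequently:

1. A Λ-homomorphism exists if and only if H lies in a conjugate of K.
2. O(Ω) and O(Σ) are isomorphic over O(Λ) if and only if H and K are conjugate.
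3. The group of automorphisms of O(Ω) fixing $\iota_p(O(\Lambda))$ pointwise is N(H)/H.

Neither aperiodicity nor strong connectivity can be dropped (§3).

The second theorem concerns arbitrary coactions of discrete groups. Let α be an action of a discrete group Γ on a C\*-algebra B ≠ 0. Suppose that Q ∈ M(B) is a projection whose translates $Q_g=\alpha_g(Q)$ are orthogonal and sum strictly to 1. For K ≤ Γ put
$$B_K=\overline{\operatorname{span}}\Big\{\sum_{k\in K}\alpha_k(b): b\in Q_gBQ_h,\ g,h\in\Gamma\Big\}\subset M(B).$$
For the dual action on $B=A\times_\delta\Gamma$, the algebra $B_\Gamma$ is the image of A, and $B_K$ is the reduced crossed product of A by the homogeneous space Γ/K.

Call the action *Galois* if both of the following hold.

- **(G1)** The map $K\mapsto M(B)^K$ is a bijection from the subgroups of Γ onto the strictly closed \*-subalgebras of M(B) containing $B_\Gamma$.
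- **(G2)** Every automorphism of B fixing $B_\Gamma$ pointwise is some $\alpha_g$.

**Theorem 2 (Galois correspondence).**

(a) $M(B)^K$ is always the strict closure of $B_K$.

(b) Suppose B is simple and $\alpha_g$ is outer for every g ≠ 1. Then the action is Galois. Moreover, every nondegenerate homomorphism $B_K\to M(B)$ fixing $B_\Gamma$ pointwise is the restriction of some $\alpha_g$.

(c) Conversely, if |Γ| ≥ 3 and the action is Galois, then B is simple and $\alpha_g$ is outer for every g ≠ 1.

So in (b) the strict closures of crossed products by homogeneous spaces are the only strictly closed intermediate algebras. No amenability, exactness or approximation property is assumed. For finite Γ and unital B, property (G1) is Izumi's theorem.

**Corollary 3.** Let Ω → Λ be a regular covering with deck group Γ. If Λ is aperiodic and O(Ω) is simple, then the deck action is Galois. The strictly closed \*-algebras between the image of O(Λ) and M(O(Ω)) are then exactly the strict closures of the images of O(Ω/K), for K ≤ Γ.

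If Λ is a finitely aligned k-graph and |Γ| ≥ 3, the deck action is Galois if and only if Λ is aperiodic and Ω is cofinal.

Cofinality is meant in the sense of [LS] and follows from strong connectivity. For example, the corollary applies over the Cuntz algebra $\mathcal O_n$, n ≥ 2, to the Cayley graph of any group generated as a semigroup by n elements.

The last two results concern finite alignment.

**Theorem 4.** Let Λ be any category, η: Λ → G a cocycle into a countable group, and H ≤ G. Then $\delta(s_\lambda)=s_\lambda\otimes\eta(\lambda)$ defines a maximal coaction on C\*(Λ), and
$$C^*(\Lambda\times_\eta G/H)\cong C^*(\Lambda)\times_{\delta|}G/H,\qquad C_r^*(\Lambda\times_\eta G/H)\cong C_r^*(\Lambda)\times_{r}G/H .$$
This describes both algebras of every connected covering of Λ.

**Theorem 5.** For every countably infinite group G there is a one-vertex 2-graph Λ with a cocycle onto G such that C\*(G) embeds in the gauge-fixed subalgebra of C\*(Λ). The associated coaction is normal if and only if G is amenable. For G = F₂, neither C\*(Λ) nor $C^*(\Lambda\times_d\mathbb Z^2)$ is exact.

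Thus the normality, nuclearity and AF conclusions of [PQR, Theorems 7.1(iv) and 7.6] do not extend to all k-graphs.

## 2. Groupoids of coverings and the proof of Theorem 4

### The construction of [S]

A *zigzag* ζ is a composable word in arrows λ and formal inverses λ⁻¹. It has a class [ζ] in the fundamental groupoid Π(Λ). Composing the maps μ ↦ λμ and their inverses gives a partial bijection $\varphi_\zeta$ from dom ζ ⊂ s(ζ)Λ into r(ζ)Λ. The domain is a right ideal, and
$$\varphi_\zeta(\mu\nu)=\varphi_\zeta(\mu)\nu,\qquad [\varphi_\zeta(\mu)]=[\zeta][\mu]. \tag{1}$$

The domains contained in vΛ are closed under intersection and generate a Boolean algebra $\mathcal A_v$. Each maximal filter of nonempty domains generates an ultrafilter of $\mathcal A_v$. Let $\partial_v$ be the closure of these points in the Stone space. Every nonempty domain belongs to some point of $\partial_v$. A set containing no λΛ belongs to none.

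The ample groupoid $\mathcal G_\Lambda$ consists of the germs [ζ,y] with $y\in\partial_{s(\zeta)}$ and dom ζ ∈ y. Two zigzags have the same germ at y if their maps agree on a member of y.

Let $t_\zeta$ be the indicator function of the set of germs of ζ, and put $s_\lambda=t_\lambda$. Then $t_\zeta$ depends only on $\varphi_\zeta$ and equals the corresponding word in the $s_\lambda$ and $s_\lambda^*$. Every $s_\lambda$ is nonzero. The $t_\zeta$ span the Steinberg algebra R(Λ). Its enveloping C\*-algebra is C\*(Λ), also when the groupoid is not Hausdorff [CZ]. Its completion in the regular representations is C\*ᵣ(Λ).

### Lifting

Given a covering p: Ω → Λ, let λw be the range of the lift of λ with source w. This defines an action of Π(Λ) on Ω⁰. As in [PQR], morphisms of coverings are the same as equivariant maps of vertex sets over Λ⁰.

A zigzag ζ has a unique lift $\zeta_w$ with a given source w over s(ζ). Identify each wΩ with p(w)Λ. Then $\varphi_{\zeta_w}$ becomes $\varphi_\zeta$, regarded as a map from the copy indexed by w to the copy indexed by [ζ]w. This is immediate for a single letter and follows in general by composition. Hence $\mathcal A_w=\mathcal A_{p(w)}$ and $\partial_w=\partial_{p(w)}$.

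By (1), zigzags whose maps agree at one point have the same class. So κ([ζ,y]) = [ζ] is a well-defined, locally constant functor $\mathcal G_\Lambda\to\Pi(\Lambda)$. For the same reason, $\zeta_w$ and $\zeta'_w$ have the same germ at y exactly when ζ and ζ′ do. Therefore
$$\mathcal G_\Omega\cong\{(\gamma,w):\gamma\in\mathcal G_\Lambda,\ s(\gamma)\in\partial_{p(w)}\},\qquad(\gamma',\kappa(\gamma)w)(\gamma,w)=(\gamma'\gamma,w). \tag{2}$$
Basic open sets correspond under this bijection.

Pulling functions back along (γ,w) ↦ γ sends $t_\zeta$ to $\sum_w t_{\zeta_w}$. The sum converges strictly, since its terms have distinct source vertices and distinct range vertices. This gives a \*-homomorphism R(Λ) → M(O(Ω)). Its composition with the regular representation at (y,w) is the regular representation at y. So it extends to $\iota_p$ in both the full and the reduced case, and is injective in the reduced case. Writing $S_\lambda=\iota_p(s_\lambda)$, we have
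$$S_\lambda s_w=s_{\lambda w}S_\lambda\qquad(p(w)=s(\lambda)). \tag{3}$$

A morphism φ: Ω → Σ of connected coverings is itself a covering, and $\iota_\phi\iota_q=\iota_p$.

### Proof of Theorem 4

The argument follows the pattern of [PQR] and [BKQ], with (2) replacing the Cuntz–Krieger relations.

Extend η to Π(Λ) and put c = ηκ. This grades R = R(Λ) as $\bigoplus_gR_g$. Put A = C\*(Λ). The map a ↦ a⊗g on $R_g$ extends to δ: A → A⊗C\*(G). The trivial representation of G gives a left inverse. The coaction identity and nondegeneracy hold on homogeneous elements, so δ is a coaction. Applying the contractive slice map at g shows that the spectral subspace $A_g$ is the closure of $R_g$.

Any C\*-seminorm on $\bigoplus A_g$ is dominated by the norm of A on each $A_g$, because $A_1$ is a C\*-algebra. It is dominated on R by universality. By density it is dominated everywhere, so δ is maximal.

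Let $\Omega=\Lambda\times_\eta G/H$. By (2), R(Ω) is the direct sum of the spaces $R_g\times\{z\}$ for g ∈ G and z ∈ G/H. For $b\in R_h$ the operations are
$$(a,hz)(b,z)=(ab,z),\qquad (b,z)^*=(b^*,hz),$$
and all other products are zero. By definition, $A\times_{\delta|}G/H$ is the enveloping C\*-algebra of $\bigoplus A_g\times\{z\}$ with the same operations. Inclusion therefore gives a homomorphism from C\*(Ω) onto it.

Put $E_z=\sum_v s_{(v,z)}$. By (3), the formula $(a,z)\mapsto\iota_p(a)E_z$ defines a \*-homomorphism on $\bigoplus A_g\times\{z\}$. It is the identity on R(Ω), so by continuity it takes values in C\*(Ω) and supplies the inverse.

The reduced crossed product is the closed span of the operators $a\otimes L_g1_z$. Here $a\in R_g\subset C_r^*(\Lambda)$, L is the left regular representation of G, and $1_z$ is multiplication by the indicator of the coset z. Apply the regular representation at a unit y in the first factor. The Hilbert space splits into invariant subspaces indexed by t ∈ G, with bases
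$$\{\delta_\gamma\otimes\delta_{c(\gamma)t}:s(\gamma)=y\}.$$
On the t-th subspace we obtain the regular representation of R(Ω) at (y,tH). Taking suprema shows that the norms agree.

Finally, let Ω → Λ be any connected covering and w a vertex over x. Choose $\gamma_v\in v\Pi(\Lambda)x$ for each vertex v, and put $\eta(\lambda)=\gamma_{r(\lambda)}^{-1}[\lambda]\gamma_{s(\lambda)}$. Let H be the stabiliser of w in G = π(Λ,x). Then $(v,gH)\mapsto\gamma_vgw$ is an equivariant bijection, so $\Omega\cong\Lambda\times_\eta G/H$. ∎

## 3. Proof of Theorem 1

**Lemma 6.** Let Λ be aperiodic, let w ∈ Ω⁰, let $b_1,\dots,b_n\in O(\Omega)s_w$, and let ε > 0. There are μ ∈ p(w)Λ and scalars $c_j$ with
$$\|S_\mu^*b_jS_\mu-c_js_{\mu^{-1}w}\|<\varepsilon\qquad(1\le j\le n).$$

*Proof.* Fix a zigzag ζ. We claim that every μ can be extended so that $s_\mu^*t_\zeta s_\mu\in\{0,s_{s(\mu)}\}$.

If μΛ misses dom ζ, then $t_\zeta s_\mu=0$. Otherwise extend μ into dom ζ, so that $t_\zeta s_\mu=s_{\varphi_\zeta(\mu)}$. If $\varphi_\zeta(\mu)=\mu$, we are done. If not, aperiodicity gives ν with $\mu\nu\Lambda\cap\varphi_\zeta(\mu)\nu\Lambda=\emptyset$, and then $s_{\mu\nu}^*t_\zeta s_{\mu\nu}=0$.

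The property persists under further extension, so one μ works for finitely many zigzags. The elements $\iota_p(t_\zeta)s_w$ span a dense subspace of $O(\Omega)s_w$. Approximate the $b_j$ from this span and use (3). ∎

Let Φ be a Λ-homomorphism and put $P_u=\Phi(s_u)$ for u ∈ Σ⁰. These projections are orthogonal and sum strictly to 1. They satisfy $P_u\le S_{q(u)}$ and $S_\lambda P_u=P_{\lambda u}S_\lambda$. For q(u) = p(w) define
$$\Delta(u,w)=\|(1-P_u)s_w\|.$$
For u and w over s(λ), we have $S_\lambda^*s_{\lambda w}S_\lambda=s_w$ and
$$S_\lambda^*P_{\lambda u}s_{\lambda w}S_\lambda=P_us_w,\qquad\text{so}\qquad\Delta(u,w)\le\Delta(\lambda u,\lambda w). \tag{4}$$

**Step 1: the infimum of Δ over all pairs is 0.** Fix w. Choose a finite set F of vertices of Σ over p(w) with
$$\Big\|\sum_{u\in F}P_us_w-s_w\Big\|<\tfrac12 .$$
Let 0 < ε < 1/(4|F|), and apply Lemma 6 to the elements $P_us_w$. Write u′ = μ⁻¹u and w′ = μ⁻¹w. By (4),
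$$\|P_{u'}s_{w'}-c_us_{w'}\|<\varepsilon,\qquad\Big\|\sum_{u\in F}P_{u'}s_{w'}-s_{w'}\Big\|<\tfrac12 .$$
Hence $|\sum c_u-1|<3/4$, and some u has $|c_u|>1/(4|F|)$. Multiplying $P_{u'}s_{w'}-c_us_{w'}$ on the left by $1-P_{u'}$ gives Δ(u′,w′) < 4|F|ε. Since F does not depend on ε, this proves the claim.

**Step 2: each $s_w$ lies under exactly one $P_u$.** Fix w. For any pair (u′,w′), strong connectivity gives λ with λw = w′. Then Δ(λ⁻¹u′,w) ≤ Δ(u′,w′) by (4). So $\inf_u\Delta(u,w)=0$.

If Δ(u,w) < 1/2 and $u_1\ne u$, then
$$\|P_{u_1}s_w\|=\|P_{u_1}(1-P_u)s_w\|<\tfrac12,$$
so $\Delta(u_1,w)>1/2$. The infimum is therefore attained at a unique vertex φ(w).

**Step 3: φ induces Φ.** By (4), Δ(λ⁻¹φ(λw),w) = 0, so φ(λw) = λφ(w). Thus φ defines a morphism of coverings, and
$$P_u=\sum_{\phi(w)=u}s_w=\iota_\phi(s_u).$$
The elements $\iota_q(s_\lambda)s_u$ generate O(Σ), so $\Phi=\iota_\phi$. The displayed formula also shows that φ is unique.

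Morphisms Ω → Σ correspond to G-maps G/H → G/K, which gives assertion 1. If Φ is an isomorphism onto O(Ω), then Σ = φ(Ω) is strongly connected. So Φ⁻¹ is also induced by a morphism, which by uniqueness is inverse to φ. This gives assertions 2 and 3. ∎

### Neither hypothesis can be dropped

*Aperiodicity.* Let Λ be generated by one loop a, and let Ω be the cycle of length two. The element $h=S_a+S_a^*$ is not central in C\*(Ω). So Ad $e^{ith}$ gives uncountably many automorphisms fixing C\*(Λ), while the deck group has order two.

*Strong connectivity.* Let Λ be the free monoid on a and b, so that $C^*(\Lambda)=\mathcal O_2$. Define two connected coverings with vertex set ℤ. In both, an = n+2. In Ω put bn = n+3. In Σ put bn = θ(n)+3, where θ transposes 0 and 1. They are not isomorphic, because the permutations a and b commute only for Ω.

For an infinite word y, put
$$h(y,n)=\big(y,\ \mu\cdot_\Sigma(\mu^{-1}\cdot_\Omega n)\big),$$
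where μ is a long prefix of y. Inverse letters decrease integers, and the two actions agree on the negative integers. So for fixed n the value stabilises, uniformly in y. The map h is an equivariant homeomorphism, with inverse obtained by exchanging Ω and Σ. By (2), C\*(Ω) ≅ C\*(Σ) over $\mathcal O_2$.

## 4. Proof of Theorem 2

Write M = M(B), and regard M ⊂ B\*\* as acting on the universal Hilbert space $\mathcal H$. Identify $f\in\ell^\infty(\Gamma)$ with $\sum_gf(g)Q_g\in M$. Bounded pointwise convergence of functions implies strict convergence.

For $b\in Q_gMQ_h$, the orthogonal sum $T_K(b)=\sum_{k\in K}\alpha_k(b)$ converges strictly and has norm ‖b‖. Put $\bar b=T_\Gamma(b)$. Then
$$T_K(b)=1_{Kg}\,\bar b=\bar b\,1_{Kh}. \tag{5}$$
Multiplying such sums shows that $B_K$ is a C\*-algebra, and that $B_\Gamma$ and the $1_{Kg}$ are multipliers of it. Put C = QBQ. For x ∈ C, the element $\bar x$ commutes with every $Q_g$.

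### Proof of (a)

The algebra $M^K$ is strictly closed and contains $B_K$. If $(e_i)$ is an approximate unit of $Q_hBQ_h$, then $T_K(e_i)\to1_{Kh}$ strongly. In particular $B_K$ acts nondegenerately.

Let $m\in M^K$. For a K-orbit o = K(g,h) in Γ×Γ put
$$m_o=T_K(Q_gmQ_h)=\sum_{(g',h')\in o}Q_{g'}mQ_{h'} .$$
This is the strong limit of $m_oT_K(e_i)=T_K(Q_gme_i)\in B_K$.

For $\xi\in Q_h\mathcal H$ and $\xi'\in Q_g\mathcal H$, we have norm-convergent sums $m\xi=\sum_om_o\xi$ and $m^*\xi'=\sum_om_o^*\xi'$. So for y in the commutant of $B_K$,
$$\langle ym\xi,\xi'\rangle=\sum_o\langle m_oy\xi,\xi'\rangle=\sum_o\langle y\xi,m_o^*\xi'\rangle=\langle my\xi,\xi'\rangle .$$
Thus m lies in the σ-weak closure of $B_K$.

Every strictly continuous functional on M is a finite sum of functionals m ↦ ψ(mb) and m ↦ ψ(bm), with ψ ∈ B\* and b ∈ B. These are σ-weakly continuous. By the Hahn–Banach theorem, m lies in the strict closure of $B_K$. ∎

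### Two compression facts

Assume now the hypotheses of (b). We use Kishimoto's lemma ([K, Lemma 1.1]; see also [KM, §2]):

> If β is an outer automorphism of a simple C\*-algebra B, D is a nonzero hereditary subalgebra and b ∈ B, then inf{‖xbβ(x)‖ : x ∈ D, x ≥ 0, ‖x‖ = 1} = 0.

The conclusion also holds for b ∈ M. Shrink D so that some $x_0\in B$ acts as a unit on it, and replace b by $x_0b$.

Call e ∈ B\*\* *admissible* if it is the support projection of a nonzero hereditary subalgebra D of C. For positive y ∈ D and 0 ≤ t < ‖y‖, the spectral projection $\chi_{(t,\infty)}(y)\le e$ is again admissible.

**Lemma 7.** Let e be admissible and ε > 0.

(i) For b ∈ M and t ≠ 1 there is an admissible e′ ≤ e with $\|e'b\,\alpha_t(e')\|<\varepsilon$.

(ii) For self-adjoint d ∈ M there are an admissible e′ ≤ e and c ∈ ℝ with ‖e′(d−c)e′‖ < ε.

*Proof.* (i) Choose a positive x ∈ D of norm one with $\|xb\,\alpha_t(x)\|<\varepsilon/4$. Put $e'=\chi_{(1/2,\infty)}(x)$. Then e′ = yx = xy for some y with ‖y‖ ≤ 2, which gives the estimate.

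(ii) Adding a constant, assume d ≥ 1. Put c = ‖ede‖ ≥ 1. Given 0 < δ < 1, choose a positive contraction x ∈ D with ‖xdx‖ > c−δ. Put $e'=\chi_{(c-\delta,\infty)}(xdx)$. Then
$$(c-\delta)e'\le e'xdxe'\le c\,e'x^2e'\le ce'.$$
Hence $\|(1-x)e'\|^2\le\|e'(1-x^2)e'\|\le\delta$. It follows that $\|e'(d-c)e'\|\le\delta+2\|d\|\sqrt\delta$, which is less than ε for small δ. ∎

Both estimates persist when e′ is made smaller.

### Proof of (G1)

Compressing by Kishimoto's lemma and then averaging is a familiar method for crossed products [K, CS]. Here we use it to produce scalar functions as strict limits.

Let $N\supset B_\Gamma$ be a strictly closed \*-subalgebra. It is unital by (a). Let K be its pointwise stabiliser, so that $N\subset M^K$.

**Claim.** If Kg ≠ Kh, there is $f\in N\cap\ell^\infty(\Gamma)$ with f(g) ≠ f(h).

*Step 1: an element that distinguishes g from h.* Choose $m_0\in N$ with $y=\alpha_g^{-1}(m_0)-\alpha_h^{-1}(m_0)\ne0$. Since B is simple, QByBQ ≠ 0. So for some s, t there are $a\in QBQ_s$ and $b\in Q_tBQ$ with ayb ≠ 0. Replacing a by a scalar multiple of (ayb)\*a, we may assume that z = ayb ∈ C is positive of norm one.

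Let m ∈ N be the real part of $\bar a\,m_0\,\bar b$. Since $Q_l\bar a=\alpha_l(a)$ and $\bar bQ_l=\alpha_l(b)$,
$$Q\big(\alpha_g^{-1}(m)-\alpha_h^{-1}(m)\big)Q=z,\qquad mQ_l\in B\quad(l\in\Gamma). \tag{6}$$

*Step 2: compression.* Let W ⊂ Γ be finite with g, h ∈ W, and let 0 < ε < 1. By (6) there is a finite F ⊃ W with $\|(1-1_F)mQ_l\|<\varepsilon$ for all l ∈ W.

Start from $\chi_{(1/2,\infty)}(z)$ and apply Lemma 7 finitely many times. We obtain an admissible e with eze ≥ e/2, and real numbers $c_l$, such that
$$\|e(\alpha_l^{-1}(m)-c_l)e\|<\varepsilon,\qquad\|\alpha_t(e)\,m\,\alpha_l(e)\|<\varepsilon/|F|$$
for l ∈ W and t ∈ F∖{l}. Put $\bar e=\sum_t\alpha_t(e)\in B^{**}$. Splitting the left factor into the terms t = l, t ∈ F∖{l} and t ∉ F gives
$$\|\bar e(m-c_l)\bar eQ_l\|<3\varepsilon\qquad(l\in W). \tag{7}$$
Also $|c_l|\le\|m\|+1$. By (6), $\|eze-(c_g-c_h)e\|<2\varepsilon$, so
$$c_g-c_h\ge\tfrac12-2\varepsilon. \tag{8}$$

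*Step 3: averaging.* The algebra C has an approximate unit of elements
$$u=\sum_i x_i^*x_i\le1,\qquad x_i\in C,\quad ex_i=x_i,$$
with finite sums. To see this, let D be the hereditary subalgebra with support e. Given finitely many $y_i\in DC$, put $r=\sum y_i^*y_i$ and $x_i=y_i(\delta+r)^{-1/2}$. Then $y_iu\to y_i$ as δ → 0. This suffices, because CDC spans a dense subspace of the simple algebra C.

For such a u put
$$n=\sum_i\bar x_i^*\,m\,\bar x_i\in N .$$
The map $b\mapsto\sum\bar x_i^*b\,\bar x_i$ is completely positive and contractive. Each $\bar x_i=\bar e\,\bar x_i$ commutes with the $Q_l$. So n is self-adjoint, ‖n‖ ≤ ‖m‖, and (7) gives
$$\|(n-c_l\bar u)Q_l\|\le3\varepsilon\qquad(l\in W). \tag{9}$$

*Step 4: the limit.* Let W increase to Γ and let ε tend to 0. At each stage choose u to be within ε of a unit on a prescribed finite subset of C, and let these subsets increase to C. Pass to a subnet along which each $c_l$ converges, say to f(l).

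For $b\in Q_lB$ we have $\bar ub=\alpha_l(u)b\to b$. Hence nb → f(l)b by (9). The net is bounded and self-adjoint, so n → f strictly. Thus f ∈ N, and f(g) − f(h) ≥ 1/2 by (8). This proves the claim.

It follows that $N\cap\ell^\infty(\Gamma)$ is a unital C\*-algebra of functions on the cosets Kg which separates them. So it contains a function with values in [0,1] that equals 1 on a given coset and 0 on any finitely many others. Taking a pointwise limit gives $1_{Kg}\in N$. By (5), $B_K\subset N$, and by (a), $N=M^K$.

Finally, $M^K$ determines K, since $1_K\in M^K$ has stabiliser K. ∎

### The rest of (b)

First, any P ∈ M commuting with all $\bar x$, x ∈ C, lies in $\ell^\infty(\Gamma)$. Indeed, $y=Q_tPQ_l$ satisfies $\alpha_t(x)y=y\alpha_l(x)$. If t = l, then y is a central multiplier of the simple algebra $Q_lBQ_l$, so it is scalar. If t ≠ l, the same reasoning gives $y^*y=\|y\|^2Q_l$. Then
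$$\|\alpha_t(x)\,y\,\alpha_l(x)\|=\|y\,\alpha_l(x^2)\|=\|y\|$$
for every positive x ∈ C of norm one. Kishimoto's lemma forces y = 0.

Now let $\Phi:B_K\to M$ be nondegenerate and fix $B_\Gamma$. By the preceding paragraph, $\Phi(1_{Kg})$ is the indicator of a set E(Kg) ⊂ Γ. By nondegeneracy these sets partition Γ.

For t ∈ Γ choose $0\ne b\in QBQ_t$ and apply Φ to the identity $1_{Kg}\bar b=\bar b\,1_{Kgt}$. This shows that l ∈ E(Kg) if and only if lt ∈ E(Kgt). Choose $g_0$ with $1\in E(Kg_0)$. Then $E(Kg)=g_0^{-1}Kg$ for all g. By (5), Φ agrees with $\alpha_{g_0}^{-1}$. The case K = {1} gives (G2). ∎

### Proof of (c)

Let I ≠ B be a closed ideal, let π: M → M(B/I) be the induced map, and let g ≠ 1. The algebra
$$N=\{m\in M:\pi(\alpha_g(m))=\pi(m)\}$$
is strictly closed and contains $B_\Gamma$. So $N=M^K$ for some K. Choose l with $\pi(Q_l)\ne0$. From $\pi(1_{gKl})=\pi(1_{Kl})$ we get l ∈ gKl, so g ∈ K.

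Therefore $\alpha_g$ fixes the ideal $J=I\cap\alpha_g^{-1}(I)\subset N$ pointwise. This forces $Q_tJQ_t=0$ for every t, so J = 0. Thus every proper ideal is orthogonal to each of its translates by elements other than 1.

Suppose I ≠ 0, and choose distinct elements 1, g, h of Γ. The ideal $I+\alpha_g(I)$ is proper, being orthogonal to $\alpha_h(I)$. But it and its g-translate both contain $\alpha_g(I)\neq0$, a contradiction. So B is simple.

Suppose $\alpha_g=\operatorname{Ad}u$ for a unitary u ∈ M. Then u commutes with $B_\Gamma$. Let a be its real or imaginary part. By (G2), $\operatorname{Ad}e^{ita}=\alpha_{g(t)}$ for some g(t) ∈ Γ. For small t we have $\|Q_{g(t)}-Q\|<1$, so g(t) = 1. Hence a is central. So u is central and g = 1. ∎

### Proof of Corollary 3

Take B = O(Ω), and let Q be the sum of the $s_w$ over one vertex from each fibre. Each $Q_gBQ_h$ is densely spanned by zigzag elements. The sum $T_K(t_\zeta)$ is the image of the corresponding zigzag element of Ω/K. So $B_K$ is the image of O(Ω/K).

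Let Λ be aperiodic and suppose $\alpha_g=\operatorname{Ad}u$ with g ≠ 1. Then u commutes with every $S_\mu$ and $S_\mu^*$. For μ ∈ p(w)Λ and w′ = μ⁻¹w,
$$S_\mu^*(us_w)S_\mu=us_{w'}=s_{gw'}us_{w'} .$$
Since gw′ ≠ w′, this element has distance at least 1 from $\mathbb Cs_{w'}$, contradicting Lemma 6. So the deck action is outer, and Theorem 2 applies when B is simple.

Now let Λ be a finitely aligned k-graph. The algebra of a finitely aligned k-graph is simple if and only if the graph is aperiodic and cofinal [LS]. Finite alignment and aperiodicity pass to Ω by unique lifting. This proves sufficiency.

Conversely, let the action be Galois with |Γ| ≥ 3. By Theorem 2(c), C\*(Ω) is simple, so Ω is cofinal, and the action is outer. The reduced crossed product of a simple algebra by an outer action is simple [K, Theorem 3.1]. Here that crossed product is $C^*(\Lambda)\otimes\mathcal K(\ell^2\Gamma)$, because the deck action is dual to a normal coaction [PQR, §6 and Theorem 7.1]. So C\*(Λ) is simple and Λ is aperiodic. ∎

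## 5. Proof of Theorem 5

Let I = G×G. For i = (x,g) ∈ I define a permutation of I by
$$\pi_i(y,h)=(gyh^{-1},h).$$
Let Λ have one vertex, blue edges $e_i$ and red edges $f_i$ for i ∈ I, and factorisation rules
$$e_if_j=f_ie_{\pi_i(j)} .$$
The map $(i,j)\mapsto(i,\pi_i(j))$ is a bijection, so these rules define a 2-graph [KP, §6]. Put
$$\eta(e_{(x,g)})=x,\qquad\eta(f_{(x,g)})=xg^{-1}.$$
For i = (x,g) and j = (y,h), both sides of the rule have value xyh⁻¹. So η is a cocycle onto G.

**A representation of G.** The element $u_i=s_{f_i}^*s_{e_i}$ corresponds to the partial bijection $f_j\lambda\mapsto e_{\pi_i(j)}\lambda$. The complements of its domain and range consist of monochromatic paths, and so contain no set λΛ. Hence $u_i$ is unitary.

Put $v_g=u_{(1,g)}u_{(1,1)}^*$. Its partial bijection is
$$e_{(y,h)}\lambda\mapsto e_{(gy,h)}\lambda .$$
Thus v is a unitary representation of G. Each $v_g$ is gauge-invariant and satisfies $\delta(v_g)=v_g\otimes g$.

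**A fixed point.** Since $u_i$ is unitary, the isometries $s_{e_i}$ and $s_{f_i}$ have the same range. Therefore
$$s_{f_i}=s_{e_i}u_i^*,\qquad u_is_{e_j}=s_{e_{\pi_i(j)}}u_j .$$
It follows that every nonzero $t_\zeta$ has the form $s_\alpha us_\beta^*$, with α and β blue and u in the group generated by the $u_i$. So the projections $s_\beta s_\beta^*$, with β blue, generate the continuous functions on the unit space.

The projections $s_{e_j}s_{e_j}^*$ are nonzero, orthogonal and infinite in number. By compactness there is a unit y at which they all vanish. It is unique, since this condition determines the value of every generator. Conjugation by $u_i$ permutes these projections, so the bisections of the $u_i$ and of the $v_g$ fix y.

**Conclusions.** Represent C\*(Λ) on the ℓ²-space of the orbit of y, with bisections acting as partial permutations. The vector state ψ at y satisfies $\psi(v_g)=1$. Hence
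$$(\psi\otimes\mathrm{id})\delta(v_g)=g .$$
So the integrated form of v is an embedding of C\*(G) into the gauge-fixed subalgebra.

If δ is normal, then v⊗L is a faithful representation of C\*(G). By Fell's absorption principle it is a multiple of L, so G is amenable. Conversely, every coaction of an amenable group is normal.

By Theorem 4 applied to the degree cocycle, $C^*(\Lambda\times_d\mathbb Z^2)$ contains a copy of the gauge-fixed subalgebra. The algebra C\*(F₂) is not exact [W], and exactness passes to subalgebras. This proves the last assertion. ∎
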